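# Quark and gluon distributions in the pion and polarized ρ mesons at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complete $O(\alpha_s)$ correction to the generalized QCD sum rules for the valence quark distributions in the pion and in polarized $\rho$ mesons is found in closed form, together with the perturbative sum rules for the gluon distributions. Only the logarithmic part of the quark correction was known before. The new terms double the perturbative gluon momentum fraction of the longitudinal $\rho$, to about 0.3 at $\mu=2$ GeV. They also give the transverse $\rho$ a gluon fraction larger by about 0.1, without any contribution from the condensates.

---

QCD sum rules give the $x$ dependence of parton distributions without a model for the hadron wave function. The approach originates in [1], and its version with a double Borel transformation was applied to $\pi$ and $\rho$ in [2,3]. There it was concluded that valence quarks carry about 80% of the momentum of the longitudinal $\rho$, so that its gluon content is strongly suppressed. Of the radiative correction only the term $\alpha_s\ln(Q^2/M^2)$ was kept, and [3] lists the non-logarithmic terms among the main uncertainties. These terms decide how much momentum the gluons carry at the scale of the sum rule.

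The second moments for the $\rho$ were also studied in [4], without $\alpha_s$ corrections, and nonlocal condensates were used for the pion in [5]. Radiative corrections are known for the form factor sum rules [6], and gluon sum rules exist for the nucleon [7]. For the $\rho$, lattice QCD gives the lowest moments [8], while the $x$ dependence comes from models, recently from rainbow–ladder Dyson–Schwinger equations [9]. To our knowledge the full $O(\alpha_s)$ sum rules for the $x$ dependence in these mesons have not been obtained.

We derive them here; the main result is Eq. (11). Two known ideas let us avoid two-loop integrals. One is the $SL(2)$ symmetry of conformal quantum mechanics [10]. The other is the connection between operators on a null plane and detectors of outgoing particles [11].

The method is as follows. At leading twist the four-point correlator of [2,3] is the standard deep-inelastic coefficient function convoluted with a three-point correlator. The latter contains two hadronic currents and the $\overline{\rm MS}$ operator $N_i(x)$, which counts partons of momentum fraction $x$ on the plane $x^+=0$. We let $N_q$ count $u$ quarks and $N_g$ count one half of the gluons. For $\pi^+$ and $\rho^+$ one has $\bar d(x)=u(x)$, and sea quarks first appear at $O(\alpha_s^2)$. Quarks are massless.

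Let $H$ be the light-front mass-squared operator, and let $|j\rangle$ be the state created by the current at fixed $P^+$ and $P_\perp=0$. The Borel transformation replaces each resolvent $(H-p_k^2)^{-1}$ by $e^{-\tau_kH}$, with $\tau_k=1/M_k^2$. The correlator becomes

$$
F_i=\langle j|e^{-\tau_2H}N_i(x)\,e^{-\tau_1H}|j\rangle=\int ds_1ds_2\,\rho_i(x;s_1,s_2)\,e^{-s_1\tau_1-s_2\tau_2}. \tag{1}
$$

As in [2], the meson is taken to be dual to the square $s_1,s_2<s_0$, and at the end $M_1^2=M_2^2=2M^2$. We use the notation

$$
a=\frac{\alpha_sC_F}{2\pi},\quad \bar x=1-x,\quad \tau=\tau_1+\tau_2,\quad \Delta=s_1-s_2,\quad s=\min(s_1,s_2),
$$

and $(k\otimes f)(x)=\int dz\,dy\,k(z)f(y)\,\delta(x-zy)$.

Consider first the pion. The tensor structure used in [2,3] is selected by the current $\bar u\gamma^+\gamma_5d/P^+$. The bare loop gives

$$
\rho_i^{(0)}=\frac{s^m}{4\pi^2}\,\delta_{iq}\,f(x)\,\delta(\Delta),\qquad m=0,\quad f(y)=6y\bar y. \tag{2}
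$$

We keep $m$ and $f$ general, since the transverse $\rho$ will need other values. The evolution kernels enter through

$$
W_i=P_i\otimes f,\qquad P_q=\Big[\frac{1+z^2}{\bar z}\Big]_+,\qquad P_g=\frac{1+\bar z^2}{z}.
$$

The $O(\alpha_s)$ spectral density is found in three steps.

**1.** *The density at $s_1\ne s_2$.* The running of the coupling affects (1) only at $O(\alpha_s^2)$, so conformal symmetry can be used. The generators that we need are $H$, a dilatation $D$, and the special conformal generator $K=\frac14\sum_l x_l\mathbf b_l^2$. Here $\mathbf b_l$ are the transverse positions of the partons relative to their centre of momentum. They obey

$$
[H,K]=2D,\qquad [D,H]=H .
$$

A local current creates all partons at one point, so $K|j\rangle=0$. A conserved current has no anomalous dimension, so $D|j\rangle$ has its free value $\frac{m+1}{2}|j\rangle$. Indeed, for two partons at separation $\mathbf b$ one has $D=-\frac12(\mathbf b\cdot\nabla+1)$, and the plus current creates the wave function $\delta^2(\mathbf b)$. From $e^{\tau_kH}Ke^{-\tau_kH}=K+2\tau_kD-\tau_k^2H$ we obtain

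$$
Ke^{-\tau_kH}|j\rangle=\big[\tau_k^2\partial_{\tau_k}+(m+1)\tau_k\big]e^{-\tau_kH}|j\rangle .
$$

Next, $[K,N_i]=0$, because counting partons does not change their fractions or transverse positions. Renormalization does not spoil this. The $\overline{\rm MS}$ twist-two operators differ from the conformal ones by total derivatives [12], which vanish on integration over the null plane.

Letting $K$ act to the right and to the left in (1) therefore gives

$$
\big[\tau_1^2\partial_{\tau_1}+(m+1)\tau_1\big]F_i=\big[\tau_2^2\partial_{\tau_2}+(m+1)\tau_2\big]F_i .
$$

The general solution is $\tau^{-m-1}$ times a function of $1/\tau_1+1/\tau_2$. Dimensional analysis and the evolution equation fix this function up to a term $C_i(x)$:

$$
F_i=\frac{m!}{4\pi^2\tau^{m+1}}\Big[\delta_{iq}f+aW_i\ln\frac{\mu^2\tau_1\tau_2}{\tau}+aC_i(x)\Big]. \tag{3}
$$

Define the distribution $[1/|\Delta|]_\mu$ by subtracting from the test function its value at $\Delta=0$ in the interval $|\Delta|<\mu^2$. The double Laplace transform of $s^m[1/|\Delta|]_\mu$ is

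$$
-m!\,\tau^{-m-1}\big[\ln(\mu^4\tau_1\tau_2)+2\gamma_E\big].
$$

This accounts for the term $\ln\tau_1\tau_2$ in (3). The remainder depends only on $\tau$, so its density is supported at $\Delta=0$. Hence

$$
\rho_i=-\frac{s^m}{4\pi^2}\,\frac{aW_i}{|\Delta|},\qquad \Delta\neq0. \tag{4}
$$

**2.** *The disconnected term.* To find the coefficient of $\delta(\Delta)$, we go to $d=4-2\epsilon$ and insert outgoing parton states on both sides of the bare operator $N_i$. Its matrix elements have a disconnected and a connected part. The disconnected part counts the outgoing partons. It gives $\delta(\Delta)$ times the one-parton inclusive decay distribution of the current, with real and virtual corrections. This distribution is known from $e^+e^-$ annihilation.

A parton with energy fraction $z$ and polar angle $\theta$ in the rest frame has $x=zy$, where $y=(1+\cos\theta)/2$. The plus current is polarized along the polar axis. Its components with helicity $\pm1$ and $0$ along the parton direction have the angular weights $\sin^2\theta$ and $\cos^2\theta$. Normalized to unity in $y$, these weights are $f=6y\bar y$ and $\tilde f=3(1-2y)^2$. Thus

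$$
\rho_i^{\rm disc}=\frac{s^m}{4\pi^2}\delta(\Delta)\Big\{\delta_{iq}f+a\Big[\Big(-\frac1\epsilon+\ln\frac{s}{\mu^2}\Big)W_i+c_i\otimes f+\tilde c_i\otimes\tilde f\Big]\Big\}. \tag{5}
$$

Here $c_i$ and $\tilde c_i$ are the transverse and longitudinal $\overline{\rm MS}$ coefficient functions of single-inclusive annihilation [13], the gluon ones being taken per quark line:

$$
\begin{aligned}
c_q&=(1+z^2)\Big[\frac{\ln\bar z}{\bar z}\Big]_+-\frac32\Big[\frac1{\bar z}\Big]_++2\,\frac{1+z^2}{\bar z}\ln z+\frac32\bar z+\Big(\frac{2\pi^2}{3}-\frac92\Big)\delta(\bar z),\\
c_g&=P_g\ln(z^2\bar z)-\frac{2\bar z}{z},\qquad \tilde c_q=1,\qquad \tilde c_g=\frac{2\bar z}{z}.
\end{aligned} \tag{6}
$$

They are the same for vector and axial currents.

**3.** *The connected term.* For $\epsilon<0$ this term is integrable at $\Delta=0$. As $\epsilon\to0$ it can produce $\delta(\Delta)$ only through its $1/|\Delta|$ singularity. We therefore need that singularity, and nothing else, to order $\epsilon$.

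A connected matrix element is proportional to the difference of the free eigenvalues $n$ of $N_i$ in the two states. For the Mellin moments of $N_i$, an emitted or exchanged soft gluon changes $n$ by an amount that vanishes with its momentum. Soft gluons thus give no $1/|\Delta|$ singularity. The on-shell part of one-gluon exchange is odd under interchange of the two $q\bar q$ states and integrates to zero. Self-energy terms on the outgoing lines are scaleless.

What remains is the collinear splitting $q\to qg$. If $V$ is its light-front vertex, first-order perturbation theory gives, for small $\Delta>0$,

$$
\langle qg|N_i|q\rangle=(n_q-n_{qg})\frac{V}{\Delta},\qquad \langle qg|j\rangle=\frac V\Delta\langle q|j\rangle .
$$

The contribution to $\rho_i$ is therefore the bare loop multiplied by $n_q-n_{qg}$ and by the splitting probability [14]

$$
dw=a\,\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\Big(\frac{\mu^2}{z\bar z\,k^2}\Big)^{\epsilon}\Big[\frac{1+z^2}{\bar z}-\epsilon\bar z\Big]\frac{dk^2}{k^2}\,dz .
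$$

Here $z$ is the share of the daughter quark and $k^2$ is the squared mass of the pair. The operator $N_i$ conserves plus and transverse momenta, so for a parent of fraction $y$ we have $k^2=y|\Delta|$. The mirror contribution gives $\Delta<0$. Expanding the coefficient in $\epsilon$, we find

$$
\rho_i^{\rm conn}=-\frac{s^m}{4\pi^2}\,\frac{a\,\mu^{2\epsilon}}{|\Delta|^{1+\epsilon}}\Big\{W_i-\epsilon\big[B_i\otimes f+P_i\otimes(f\ln y)\big]\Big\}+\dots, \tag{7}
$$

$$
B_q=\Big[\frac{1+z^2}{\bar z}\ln(z\bar z)+\bar z\Big]_+,\qquad B_g=P_g\ln(z\bar z)+z. \tag{8}
$$

The dots stand for terms that remain integrable at $\epsilon=0$. The displayed term already equals the exact result (4) at $\epsilon=0$, so these terms vanish in the limit.

Now we add (5) and (7), using

$$
\mu^{2\epsilon}|\Delta|^{-1-\epsilon}=-\frac2\epsilon\,\delta(\Delta)+\Big[\frac1{|\Delta|}\Big]_\mu+O(\epsilon).
$$

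The poles sum to $(-1+2)\,aW_i/\epsilon$, which is exactly what the $\overline{\rm MS}$ counterterm of $N_i$ removes. Both poles and the counterterm multiply the same $d$-dimensional bare loop, so its $O(\epsilon)$ part drops out. The finite terms contain the kernels $k_i=c_i-2B_i$:

$$
\begin{aligned}
k_q&=-(1+z^2)\Big[\frac{\ln\bar z}{\bar z}\Big]_+-\frac32\Big[\frac1{\bar z}\Big]_+-\frac{\bar z}2+\frac52\delta(\bar z),\\
k_g&=-P_g\ln\bar z-\frac{2\bar z}{z}-2z .
\end{aligned} \tag{9}
$$

With

$$
R_i=k_i\otimes f+\tilde c_i\otimes\tilde f-2P_i\otimes(f\ln y), \tag{10}
$$

the complete spectral density through $O(\alpha_s)$ is

$$
\boxed{\ \rho_i=\frac{s^m}{4\pi^2}\left\{\delta(\Delta)\Big[\delta_{iq}f+aW_i\ln\frac s{\mu^2}+aR_i\Big]-aW_i\Big[\frac1{|\Delta|}\Big]_\mu\right\}.\ } \tag{11}
$$

In (3) this corresponds to $C_i=R_i+(\gamma_E+m)W_i$ for $m=0,1$.

The convolutions follow from $k\otimes y^l=x^l\int_x^1dz\,z^{-l-1}k(z)$ and partial fractions. The only non-elementary integrals are

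$$
\int_x^1\frac{dz}z\ln\bar z=-\int_x^1dz\Big[\frac1{\bar z}\Big]_+\ln\frac xz=\mathrm{Li}_2(x)-\frac{\pi^2}6\equiv S .
$$

For the plus current, which we label by $L$, we obtain

$$
\begin{aligned}
W_q^L&=3\big[4x\bar x\ln\bar x-2x(1-2x)\ln x+\bar x\big],\\
R_q^L&=3\big[-2x\bar x\ln^2\bar x+2x(3-2x)S+2x(1-2x)\ln^2x\\
&\qquad-(1+2x)\ln x-\bar x\ln\bar x+\bar x(5x-1)\big],\\
W_g^L&=\frac2x-6+4x^2-6x\ln x,\\
R_g^L&=-\Big(\frac2x-6+4x^2\Big)\ln\bar x+6x(\ln^2x-S)+(6+6x-4x^2)\ln x\\
&\qquad+\frac{10}{3x}-2-4x+\frac83x^2 .
\end{aligned} \tag{12}
$$

Unlike the bare loop, the density (11) extends away from the diagonal, and this changes the continuum subtraction. Put $r=s_0/M^2$ and $\mathrm{Ein}(t)=\int_0^t(1-e^{-t'})\,dt'/t'$. At fixed $s=vs_0$ the duality square is $|\Delta|<\bar vs_0$, and

$$
\int d\Delta\Big[\frac1{|\Delta|}\Big]_\mu e^{-|\Delta|/2M^2}=2\ln\frac{\bar vs_0}{\mu^2}-2\,\mathrm{Ein}\Big(\frac{r\bar v}2\Big).
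$$

The coefficient of $aW_i$ therefore becomes $\ln(\mu^2/s_0)+\lambda_m(r)$, where

$$
\lambda_m(r)=\frac{\int_0^1dv\,v^me^{-rv}\big[\ln(v/\bar v^2)+2\,\mathrm{Ein}(r\bar v/2)\big]}{\int_0^1dv\,v^me^{-rv}} . \tag{13}
$$

Integration by parts gives, with $\mathrm{Shi}(t)=\int_0^t\sinh t'\,dt'/t'$,

$$
\lambda_0=2\,\mathrm{Ein}(r/2)+\frac{4e^{-r}\,\mathrm{Shi}(r/2)-\mathrm{Ein}(r)}{1-e^{-r}} .
$$

The dependence on the Borel mass is weak: $\lambda_0=1,\ 0.81,\ 0.76,\ 0.73$ at $r=0,\ 1,\ 1.5,\ 2$. The sum rules for the pion are

$$
\begin{aligned}
u_\pi(x,\mu)&=\frac{M^2(1-e^{-r})}{4\pi^2f_\pi^2}\Big\{6x\bar x+a\Big[\Big(\ln\frac{\mu^2}{s_0}+\lambda_0\Big)W_q^L+R_q^L\Big]\Big\}+\text{power corr.},\\
g_\pi(x,\mu)&=\frac{M^2(1-e^{-r})}{4\pi^2f_\pi^2}\;2a\Big[\Big(\ln\frac{\mu^2}{s_0}+\lambda_0\Big)W_g^L+R_g^L\Big]+\text{power corr.}
\end{aligned} \tag{14}
$$

The result of [2] is recovered by replacing the first square bracket with $\ln(\mu^2/M^2)\,W_q^L$. The quark power corrections found there are to be added unchanged. We do not calculate those for the gluon. As before, the local OPE restricts the use of (14) at fixed $x$ to intermediate $x$.

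The small-$x$ limit of the perturbative correlator gives an independent check. A colour dipole of size $b$ has the soft gluon distribution [15], in the $\overline{\rm MS}$ scheme,

$$
xg=4a\big[\ln(\mu^2b^2/4)+2\gamma_E\big].
$$

In (1) the fraction $y$ has the weight $6y\bar y$, and at fixed $y$ the size has the Gaussian weight $\exp(-y\bar y\,b^2\tau/4\tau_1\tau_2)$. Averaging, with $\langle\ln y\bar y\rangle=-5/3$, gives

$$
xg=4a\big[\ln(\mu^2\tau_1\tau_2/\tau)+\gamma_E+5/3\big].
$$

Since $xW_g^L\to2$ and $xR_g^L\to10/3$, this agrees with (3) and (12), both in the constant and in the dependence on $\tau_1/\tau_2$.

The moments of (12) are

$$
\int R_q^L\,dx=\frac32,\quad \int xR_q^L\,dx=-\frac14,\quad \int xR_g^L\,dx=1,\quad \int xW_g\,dx=-\int xW_q\,dx=\frac23 .
$$

The quark number and the total momentum thus both acquire the factor $1+\frac32a=1+\alpha_s/\pi$. This is the known correction to the two-point sum rule, so both conservation laws hold. Dividing by the two-point sum rule and expanding in $\alpha_s$, we find the perturbative gluon momentum fraction

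$$
\langle x\rangle_g^{L}=\frac{8\alpha_s}{9\pi}\Big[\ln\frac{\mu^2}{s_0}+\lambda_0(r)+\frac32\Big]. \tag{15}
$$

For the estimates we take $\alpha_s(4\ {\rm GeV}^2)=0.30$. Two-loop running with three flavours gives $\alpha_s=0.40$ at $1.5\ {\rm GeV}^2$ and $0.47$ at $1\ {\rm GeV}^2$. For the pion, $s_0=1\ {\rm GeV}^2$ and $M^2=0.5\ {\rm GeV}^2$ lie in the window of [3]. Eq. (15) then gives $\langle x\rangle_g\approx0.30$ at $\mu^2=1\ {\rm GeV}^2$.

The longitudinal $\rho$ needs no new calculation, because the vector and axial currents have the same perturbative density. In (14) one replaces $1/f_\pi^2$ by $(g_\rho^2/m_\rho^2)\,e^{m_\rho^2/M^2}$, where $\langle\rho^+|\bar u\gamma_\mu d|0\rangle=(m_\rho^2/g_\rho)e_\mu$. Eq. (15) holds as it stands.

For the transverse $\rho$ we use the transverse components of the vector current, averaged over directions. Two things change.

1. The current creates the wave function $\nabla\delta^2(\mathbf b)$, so $m=1$.
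2. The angular weights become $1+\cos^2\theta$ and $\sin^2\theta$. That is, $f=\frac32p(y)$ and $\tilde f=6y\bar y$, with $p(y)=y^2+\bar y^2$.

Write $p=p(x)$ and $h=\frac4{3x}+1-x-\frac43x^2$. Eq. (10) then gives

$$
\begin{aligned}
\tfrac23W_q^T&=2p\ln\bar x-(1-2x+4x^2)\ln x+2x-\tfrac12,\\
\tfrac23R_q^T&=-p\ln^2\bar x+(3-6x+4x^2)S+(1-2x+4x^2)\ln^2x+(1+2x)\ln x\\
&\quad+(\tfrac12-2x)\ln\bar x+5-\tfrac{15}2x+5x^2,\\
\tfrac23W_g^T&=h+2(1+x)\ln x,\\
\tfrac23R_g^T&=-h\ln\bar x+2(1+x)(S-\ln^2x)-(2+2x-\tfrac43x^2)\ln x\\
&\quad+\tfrac{26}{9x}-\tfrac{19}3+\tfrac{13}3x-\tfrac89x^2 .
\end{aligned} \tag{16}
$$

The sum rules have the form (14) with these functions. The bare term $6x\bar x$ is replaced by $\frac32p$, the prefactor by

$$
\frac{g_\rho^2M^4}{4\pi^2m_\rho^4}\,e^{m_\rho^2/M^2}\big[1-(1+r)e^{-r}\big],
$$

and $\lambda_0$ by

$$
\lambda_1=2\,\mathrm{Ein}(r/2)+\frac{4(1+r)e^{-r}\,\mathrm{Shi}(r/2)+1-4e^{-r/2}+3e^{-r}-\mathrm{Ein}(r)}{1-(1+r)e^{-r}} .
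$$

At $r=0,\ 1,\ 1.5,\ 2$ one has $\lambda_1=2.5,\ 2.30,\ 2.22,\ 2.15$.

The transverse case can be tested against a known two-loop result at every $x$. At $p_1^2=p_2^2=-P^2$ the correlator is, up to normalization, the parton distribution $A_i$ of a transverse virtual photon. At lowest order $A_q=p\ln[\mu^2/(x\bar xP^2)]-1$. Since $A_i$ depends on $\mu^2/P^2$, its evolution equation reads

$$
-\frac{\partial A_i}{\partial\ln P^2}=\delta_{iq}\,p+a\kappa_i+aP_i\otimes A_q ,
$$

where $\kappa_i$ are the two-loop photon-to-parton splitting functions. On the other hand, integrating (3) over $\tau_1,\tau_2$ with the weight $P^2\tau e^{-P^2\tau}$ gives, in the same normalization,

$$
-\frac{\partial A_i}{\partial\ln P^2}=\delta_{iq}\,p+\frac23a\Big[W_i^T\Big(\ln\frac{\mu^2}{P^2}-1\Big)+R_i^T\Big].
$$

Our result therefore requires $\kappa_i=\frac23(R_i^T-W_i^T)+X_i$, where $X_i=P_i\otimes[p(y)\ln y\bar y+1]$. Direct integration gives

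$$
\begin{aligned}
X_q&=2p\Big(\ln^2\bar x-\ln x\ln\bar x-\frac{\pi^2}6\Big)-(3-6x+4x^2)S-\tfrac12(1-2x+4x^2)\ln^2x\\
&\quad+(\tfrac32+2x)\ln\bar x-(\tfrac12+2x)\ln x+\tfrac32-5x\bar x,\\
X_g&=h\ln\bar x+(1+x)(\ln^2x-2S)+(1-x-\tfrac43x^2)\ln x-\tfrac8{9x}-\tfrac23-\tfrac43x+\tfrac{26}9x^2 .
\end{aligned}
$$

The dilogarithms cancel in the sum, and

$$
\begin{aligned}
2\kappa_q&=4-9x-(1-4x)\ln x-(1-2x)\ln^2x+4\ln\bar x\\
&\quad+p\Big[2\ln^2\frac{\bar x}x-4\ln\frac{\bar x}x-\frac{2\pi^2}3+10\Big],\\
2\kappa_g&=-16+8x+\frac{20}3x^2+\frac4{3x}-(6+10x)\ln x-2(1+x)\ln^2x .
\end{aligned} \tag{17}
$$

These are exactly the known $\overline{\rm MS}$ splitting functions [16]. They were not used in deriving (11), and the test involves all the kernels that enter the longitudinal case as well.

From (16), $\int xR_g^T\,dx=5/6$ and $\int xR_q^T\,dx=-1/12$. Momentum is again conserved, and

$$
\langle x\rangle_g^{T}=\frac{8\alpha_s}{9\pi}\Big[\ln\frac{\mu^2}{s_0}+\lambda_1(r)+\frac54\Big],\qquad
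\langle x\rangle_g^{T}-\langle x\rangle_g^{L}=\frac{8\alpha_s}{9\pi}\Big[\lambda_1-\lambda_0-\frac14\Big]. \tag{18}
$$

The last bracket changes only from $5/4$ to $1.17$ between $r=0$ and $r=2$. In the logarithmic approximation this difference is zero.

For the $\rho$ we take $M^2=1\ {\rm GeV}^2$ and $s_0=1.5\ {\rm GeV}^2$, as in [3]. The table shows the perturbative parts of the distributions at $\mu^2=s_0$, normalized as in (15).

| | $x=0.3$ | $x=0.5$ | $x=0.7$ |
|---|---|---|---|
| $xu^L$, logarithm only | 0.40 | 0.74 | 0.82 |
| $xu^L$, complete | 0.44 | 0.65 | 0.57 |
| $xu^T$, logarithm only | 0.27 | 0.39 | 0.61 |
| $xu^T$, complete | 0.29 | 0.44 | 0.65 |
| $xg^L$ | 0.35 | 0.22 | 0.10 |
| $xg^T$ | 0.48 | 0.29 | 0.18 |

At $x=0.7$ the new terms lower $u^L$ by 30%, well beyond the 10% accuracy estimated in [3].

Eqs. (15) and (18) give $\langle x\rangle_g^L=0.26$ and $\langle x\rangle_g^T=0.39$ at $\mu_0^2=s_0$. We evolve these values to the scale $4\ {\rm GeV}^2$ of [3] at leading order, where $\frac{16}{25}-\langle x\rangle_g\propto\alpha_s^{50/81}$:

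$$
\langle x\rangle_g^L\approx0.32\ \ (0.29\text{–}0.36),\qquad \langle x\rangle_g^T\approx0.43\ \ (0.39\text{–}0.49). \tag{19}
$$

The ranges correspond to $s_0/2<\mu_0^2<2s_0$. The logarithmic approximation, which has no gluons at $\mu^2=M^2$, gives 0.15 for both polarizations. The valence quarks of the longitudinal $\rho$ now carry about 0.66 of its momentum, compared with 0.78 in [3].

Equations (11), (12) and (16) are exact at order $\alpha_s$. The numbers (19) are sum rule estimates, and their ranges are not total errors, for two reasons.

1. They rest on quark–hadron duality. Replacing the square of [2] by the triangle $s_1+s_2<2s_0$ amounts to $\bar v\to2\bar v$ in (13). This lowers the central values to 0.25 and 0.35. Under this change, or under the change of $\mu_0$, their difference stays between 0.10 and 0.13.
2. They contain no condensates. In the second-moment sum rules of [4], the terms of dimension 4 and 6 are at most 5% each for the longitudinal $\rho$, but up to 40% and 20% for the transverse one. The transverse value in (19) is therefore only the perturbative part of the answer.

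We conclude that the sharing of momentum between quarks and gluons in the $\rho$ depends on the polarization already in perturbation theory, by the amount (18). The sign agrees with [4] and with the Dyson–Schwinger result [9]. The strong suppression of gluons in the longitudinal $\rho$, however, is not supported by the completed sum rule. With the parameters and the continuum model of [2,3], the gluons carry about one third of its momentum at $\mu=2$ GeV.

## References

[1] V.M. Belyaev and B.L. Ioffe, Nucl. Phys. B310 (1988) 548.

[2] B.L. Ioffe and A.G. Oganesian, Eur. Phys. J. C13 (2000) 485; Phys. Rev. D63 (2001) 096006, hep-ph/0011348.

[3] A.G. Oganesian, hep-ph/0308250.

[4] A. Oganesian and A. Samsonov, hep-ph/0107077.

[5] A.V. Belitsky, hep-ph/9612455.

[6] V.V. Braguta and A.I. Onishchenko, hep-ph/0403258.

[7] L. Mankiewicz, G. Piller and A. Saalfeld, hep-ph/9611326.

[8] C. Best et al., Phys. Rev. D56 (1997) 2743; M. Löffler et al., Phys. Rev. D105 (2022) 014505.

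[9] C. Shi, L. Lu and W. Jia, arXiv:2602.24187.

[10] V. de Alfaro, S. Fubini and G. Furlan, Nuovo Cim. A34 (1976) 569; Y. Nishida and D.T. Son, Phys. Rev. D76 (2007) 086004.

[11] D.M. Hofman and J. Maldacena, JHEP 05 (2008) 012; Y.-Z. Li and D. Simmons-Duffin, arXiv:2506.06419.

[12] V.M. Braun, G.P. Korchemsky and D. Müller, hep-ph/0306057.

[13] G. Altarelli, R.K. Ellis, G. Martinelli and S.-Y. Pi, Nucl. Phys. B160 (1979) 301; P. Nason and B.R. Webber, Nucl. Phys. B421 (1994) 473; P.J. Rijken and W.L. van Neerven, hep-ph/9609377.

[14] W.T. Giele and E.W.N. Glover, Phys. Rev. D46 (1992) 1980.

[15] A.H. Mueller, Nucl. Phys. B415 (1994) 373.

[16] M. Fontannaz and E. Pilon, Phys. Rev. D45 (1992) 382; M. Glück, E. Reya and A. Vogt, Phys. Rev. D45 (1992) 3986.
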